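\documentclass[reqno,oneside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{teo}{Theorem}
\newtheorem{defi}{Definition}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title{The Gelfand--Kirillov Dimension of Fixed Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group $G$, of order invertible in the base field, act on a prime affine algebra $R$. We answer in the negative the question whether $R$ and its fixed ring $R^G$ must have the same Gelfand--Kirillov dimension. First, we exhibit a two-generated Ore domain of dimension $5$ with an automorphism of order two whose fixed ring has dimension $4$. Second, for every $G\neq 1$ and all $2\leq\alpha\leq\beta\leq\infty$, we construct an action for which $R^G$ and $R$ are both affine and primitive, of dimensions $\alpha$ and $\beta$. This leads to the complete list of possible pairs of dimensions when $R^G$ is affine. Finally, we show that a prime affine algebra of exponential growth can have a fixed ring of dimension one.
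\end{abstract}

\maketitle

\section{Introduction}

The modern theory of finite group actions on noncommutative rings began with a theorem of G. Bergman and I. Isaacs \cite{BI}: if the order of $G$ is invertible and the fixed ring $R^G$ is nilpotent, then so is $R$. Under the same assumption on the order, many other properties were soon found to pass between the two rings. V. Kharchenko proved that $R$ satisfies a polynomial identity whenever $R^G$ does \cite{Kh}, D. Farkas and R. Snider treated the Noetherian condition \cite{FS}, and D. Quinn showed that $R$ is always integral over $R^G$, in a suitable noncommutative sense \cite{Q}. The standard account of the subject is \cite{M}. Finite generation of fixed rings was studied by S. Montgomery and L. Small \cite{MS}, and we refer to M. Lorenz \cite{L} and to \cite{KL} for the behaviour of growth under ring extensions.

An algebra over a field $k$ is \emph{affine} if it is finitely generated. The \emph{Gelfand--Kirillov dimension} of an arbitrary algebra $R$ is
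\[
\GK R=\sup_V\ \limsup_{n\to\infty}\frac{\log\dim V^n}{\log n},
\]
where $V$ runs over the finite dimensional subspaces of $R$ containing $1$. If $R$ is affine, any generating subspace $V$ attains the supremum, and $R$ has \emph{exponential growth} if $\dim V^n\geq c^n$ for some $c>1$ and all large $n$. Throughout the paper, algebras are associative and unital, and $G$ is a finite group whose order is invertible in $k$.

The results quoted above lead one to expect that
\begin{equation}\label{equality}
\GK R^G=\GK R.
\end{equation}
This is true if $R$ is Noetherian, because $R$ is then a finite $R^G$-module (see \cite{M}), and if $R$ is a prime PI algebra (see the proof of Theorem \ref{pairs}). Some hypothesis is needed, as one sees from the familiar algebra
\[
\left[\begin{array}{cc} k[u] & k[u,v]\\ 0 & k[v]\end{array}\right].
\]
It has dimension $2$, whereas the fixed ring of conjugation by $\mathrm{diag}(1,-1)$ has dimension $1$. Here, however, the extra growth lies in a nilpotent ideal. The real question is whether (\ref{equality}) holds for prime affine algebras, or at least for affine domains, and whether it helps to assume that $R^G$ is affine too. To our knowledge these cases have remained open. We show that (\ref{equality}) fails in each of them.

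In section 2, we treat domains. For the cyclic group of order $m\geq2$, we find a two-generated Ore domain of dimension $2m+1$ whose fixed ring has dimension $m+2$. It lies in a skew polynomial ring over a rational function field. It is known that such rings can grow faster than the transcendence degree suggests (see, for instance, \cite{Z}). Our point is that most of this additional growth is invisible in the affine subalgebras of the fixed ring.

In section 3, we study algebras of infinite matrices generated by a shift and finitely many rows. This construction is a form of the affinization of K. Beidar \cite{Be} and L. Small, which J. Bell \cite{Bell} used to control the Gelfand--Kirillov dimension, and of the matrix wreath product of A. Alahmadi, H. Alsulami, S. Jain and E. Zelmanov \cite{AAJZ}. The device of placing the generators of an algebra very sparsely along one row also comes from those works. What we add is a condition under which further rows, however dense, leave the fixed ring unchanged.

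In section 4, we use this to produce, for any $G\neq1$ and any $2\leq\alpha\leq\beta\leq\infty$, affine primitive algebras $R^G\subset R$ of dimensions $\alpha$ and $\beta$. For a single primitive algebra, all these dimensions were realized by U. Vishne \cite{V}. We then prove that the only other pairs occurring for a prime affine algebra with affine fixed ring are $(0,0)$ and $(1,1)$.

In section 5, we drop the assumption that $R^G$ is affine, and obtain a prime affine algebra of exponential growth with $\GK R^G=1$.

\section{Domains}

In this section $k$ has characteristic zero and contains a primitive $m$-th root of unity $\zeta$, where $m\geq2$. Let $K=k(s_0,\ldots,s_{m-1})$ be a rational function field, and let $\sigma$ be its $k$-automorphism
\[
\sigma(s_r)=s_{r+1}\quad(0\leq r<m-1),\qquad \sigma(s_{m-1})=s_0+1.
\]
The skew polynomial ring $K[y;\sigma]$, in which $ya=\sigma(a)y$, is a domain. Put $x=1/s_0$, and let $R$ be the subalgebra generated by $x$ and $y$. Writing $x_i=\sigma^i(x)$, we have
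\[
x_{mq+r}=\frac{1}{s_r+q}\qquad(q\geq0,\ 0\leq r<m),
\]
and $R$ is spanned by the monomials
\begin{equation}\label{monomial}
x^{a_0}y\,x^{a_1}y\cdots y\,x^{a_d}=x_0^{a_0}x_1^{a_1}\cdots x_d^{a_d}\,y^d .
\end{equation}
The automorphism $ay^d\mapsto\zeta^d ay^d$ of $K[y;\sigma]$ generates a group $G$ of order $m$ acting on $R$. The fixed ring $R^G$ is spanned by the monomials (\ref{monomial}) with $m\mid d$.

For $n,e\geq1$, let $L_r(n,e)\subset k(s_r)$ be the span of $1$ and of the functions $(s_r+q)^{-a}$ with $0\leq q\leq n$ and $1\leq a\leq e$. These functions are linearly independent, so
\[
\dim L_r(n,e)=1+(n+1)e .
\]
By partial fractions, $L_r(n,e)$ contains every product $\prod_{q=0}^n(s_r+q)^{-c_q}$ with $0\leq c_q\leq e$.

\begin{prop}\label{big}
$\GK R=2m+1$.
\end{prop}

\begin{proof}
Let $V=k+kx+ky$. Then $V^n$ is spanned by the monomials (\ref{monomial}) with $d+\sum a_i\leq n$. Hence
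\[
V^n\subseteq\bigoplus_{d=0}^n L_0(n,n)\cdots L_{m-1}(n,n)\,y^d,
\]
and $\dim V^n=O(n^{2m+1})$. On the other hand, the elements
\[
\prod_{r=0}^{m-1}(s_r+q_r)^{-c_r}\;y^d,\qquad 0\leq q_r<n,\quad 1\leq c_r\leq n,\quad mn\leq d<mn+n,
\]
are monomials of the form (\ref{monomial}), because $mq_r+r<d$. They are linearly independent and belong to $V^{(2m+1)n}$, and there are $n^{2m+1}$ of them.
\end{proof}

In an affine subalgebra of $R^G$, the poles in the variables $s_1,\ldots,s_{m-1}$ have bounded order. This accounts for the drop in dimension.

\begin{prop}\label{small}
$\GK R^G=m+2$.
\end{prop}

\begin{proof}
For $e\geq1$, let $W_e\subset R^G$ be spanned by $1$, $x$ and the elements
\[
y\,x^{c_1}y\cdots y\,x^{c_{m-1}}y,\qquad 0\leq c_1,\ldots,c_{m-1}\leq e .
\]
A monomial (\ref{monomial}) with $m\mid d$ and all $a_i\leq e$ is a product of elements of $W_e$. So $R^G$ is the ascending union of the algebras generated by the $W_e$, and it suffices to show that each of these has dimension $m+2$.

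The space $W_e^n$ is spanned by monomials (\ref{monomial}) in which $d=ml$ with $l\leq n$, $a_i\leq n$ if $m\mid i$, and $a_i\leq e$ if $m\nmid i$. Therefore
\[
W_e^n\subseteq\bigoplus_{l=0}^n L_0(n,n)L_1(n,e)\cdots L_{m-1}(n,e)\,y^{ml},
\]
and $\dim W_e^n=O(n^{m+2})$ for fixed $e$. Conversely, $W_1^{3n}$ contains the $n^{m+2}$ linearly independent elements
\[
(s_0+q_0)^{-c}\prod_{r=1}^{m-1}(s_r+q_r)^{-1}\;y^{ml},\qquad 0\leq q_r<n,\quad 1\leq c\leq n,\quad n\leq l<2n. \qedhere
\]
\end{proof}

A domain of finite Gelfand--Kirillov dimension has no free subalgebra of rank two, so it is a left and right Ore domain by \cite{J}. Propositions \ref{big} and \ref{small} thus give our first result.

\begin{teo}\label{domain}
Let $m\geq2$, and let $k$ be a field of characteristic zero containing a primitive $m$-th root of unity. There is a two-generated Ore domain $R$ over $k$, with an action of the cyclic group $G$ of order $m$, such that $\GK R=2m+1$ and $\GK R^G=m+2$.
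\end{teo}

\section{Algebras generated by rows}

From now on, the only assumption on $k$ is that $|G|$ is invertible in it.

\subsection{The construction}

Let $S$ be an algebra. We work in the algebra of $\Z\times\Z$ matrices over $S$ having finitely many nonzero entries in each column. Denote the matrix units by $e_{ij}$, and let $t=\sum_i e_{i+1,i}$, so that $t^ie_{00}t^{-j}=e_{ij}$. For a subalgebra $T\subseteq S$, let $M(T)$ be the set of matrices over $T$ with finitely many nonzero entries.

Let $F$ be the left $S$-module of all functions $\Z\to S$. For $f\in F$, let $[f]=\sum_jf(j)e_{0j}$ be the matrix whose row $0$ is $f$ and whose other rows vanish. Then
\begin{equation}\label{rule}
[f]\,t^j\,[f']=[f(j)f'].
\end{equation}
We write $\delta$ for the function with $[\delta]=e_{00}$.

\begin{defi}
Let $U\subset F$ be a finite dimensional subspace containing $\delta$.
\begin{enumerate}
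\item[(i)] $A(U)$ is the algebra generated by $t$, $t^{-1}$ and the matrices $[f]$, $f\in U$.
\item[(ii)] The weight of an expression $f_1(j_1)\cdots f_r(j_r)$, where $r\geq0$ and $f_i\in U$, is $\sum_i(|j_i|+1)$. The span of the expressions of weight at most $n$ is $S_n(U)$.
\item[(iii)] $S(U)=\bigcup_nS_n(U)$ is the subalgebra of $S$ generated by the values of the functions in $U$.
\end{enumerate}
\end{defi}

\begin{lemma}\label{structure}
Let $U$ be as above.
\begin{enumerate}
\item[(i)] $A(U)$ is spanned by the powers of $t$ and the matrices $t^i[sf]t^j$, with $i,j\in\Z$, $s\in S(U)$ and $f\in U$. It contains $M(S(U))$.
\item[(ii)] If $S(U)$ is left primitive, then so is $A(U)$.
\item[(iii)] We have
\[
\GK A(U)=2+\limsup_{n\to\infty}\frac{\log\dim S_n(U)}{\log n}.
\]
If $\dim S_n(U)$ grows exponentially, then $A(U)$ has exponential growth.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{rule}), a product of generators which involves some row has the form
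\begin{equation}\label{word}
t^i[f_1]t^{j_1}\cdots[f_r]t^{j_r}[f]t^j=t^i\,[f_1(j_1)\cdots f_r(j_r)f]\,t^j .
\end{equation}
This gives the first assertion of (i), and the second follows by taking $f=\delta$.

For (ii), let $L$ be a faithful simple left $S(U)$-module. The matrices in $A(U)$ have their entries in $S(U)$, so they act on the space $L^{(\Z)}$ of finitely supported columns. A matrix acts as zero only if all its entries annihilate $L$, so the action is faithful. It is irreducible because $M(S(U))\subseteq A(U)$.

For (iii), let $V$ be the span of $1$, $t$, $t^{-1}$ and the $[f]$, $f\in U$. Formula (\ref{word}) gives
\[
\dim V^n\leq(2n+1)+(2n+1)^2\dim U\,\dim S_n(U).
\]
With $f=\delta$, it also shows that $S_n(U)e_{ij}\subseteq V^{3n+1}$ for $0\leq i,j\leq n$. Hence
\[
\dim V^{3n+1}\geq n^2\dim S_n(U).
\]
Both assertions follow from these two inequalities.
\end{proof}

\subsection{The fixed ring}

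Suppose now that $G$ acts on $S$. It then acts on functions and on matrices entrywise, and it fixes $t$. If $U$ is $G$-stable, so is $A(U)$. The next result allows us to enlarge $U$ without enlarging $A(U)^G$.

\begin{prop}\label{fixed}
Let $S=k\oplus B$, where $B$ is a $G$-stable ideal. Let $U=U_0+U_1$, where $U_0$ and $U_1$ are finite dimensional $G$-stable subspaces of $F$ such that:
\begin{enumerate}
\item[(i)] $\delta\in U_0\subseteq F^G$ and $S(U_0)=S^G$;
\item[(ii)] $U_1^G=0$;
\item[(iii)] the function $bf$ has finite support for all $b\in B$ and $f\in U_1$.
\end{enumerate}
Then $A(U)^G=A(U_0)$. In particular, $A(U)^G$ is affine.
\end{prop}

\begin{proof}
The generators of $A(U_0)$ are invariant, which gives one inclusion. For the other, let $\rho=|G|^{-1}\sum_{g\in G}g$. Since $A(U)^G=\rho(A(U))$, Lemma \ref{structure}(i) shows that it is enough to prove $[\rho(sf)]\in A(U_0)$ for $s\in S$ and $f\in U_0\cup U_1$.

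If $f\in U_0$, then $\rho(sf)=\rho(s)f$ with $\rho(s)\in S^G=S(U_0)$, and Lemma \ref{structure}(i) applies. If $f\in U_1$, write $s=\lambda+b$ with $\lambda\in k$ and $b\in B$. By (ii) we have $\rho(f)=0$, so $\rho(sf)=\rho(bf)$. By (iii), this is a finitely supported function, and its values lie in $S^G$. Hence $[\rho(sf)]\in M(S^G)\subseteq A(U_0)$.
\end{proof}

\section{Affine fixed rings}

In this section $G\neq1$. To apply Proposition \ref{fixed}, we need a locally finite dimensional algebra $S$ in which the growth of $S_n(U)$ can be prescribed.

\subsection{The coefficients}

For $j\geq1$, let $\sigma_j$ be the permutation of the positive integers which interchanges $i$ and $i+2^{j-1}$ for $1\leq i\leq2^{j-1}$ and fixes everything else. Put $\Gamma_j=\langle\sigma_1,\ldots,\sigma_j\rangle$ and $\Gamma_0=1$. Then
\[
\Gamma_j=(\Gamma_{j-1}\times\sigma_j\Gamma_{j-1}\sigma_j)\rtimes\langle\sigma_j\rangle,\qquad|\Gamma_j|=2^{2^j-1}.
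\]

\begin{lemma}\label{cost}
Every element of $\Gamma_j$ is a product $\sigma_{i_1}\cdots\sigma_{i_r}$ with $\sum_l(i_l+1)^2\leq22\cdot2^j$.
\end{lemma}

\begin{proof}
Let $\ell_j$ be the least bound for this sum which works for all of $\Gamma_j$. Each element of $\Gamma_j$ equals $\gamma\sigma_j\gamma'\sigma_j$ or $\gamma\sigma_j\gamma'$, with $\gamma,\gamma'\in\Gamma_{j-1}$. So $\ell_j\leq2\ell_{j-1}+2(j+1)^2$. As $\ell_0=0$, we get $2^{-j}\ell_j\leq2\sum_{i\geq1}(i+1)^22^{-i}=22$.
\end{proof}

A choice of coset representatives identifies the left $\Gamma_{j-1}$-module $k\Gamma_j$ with a direct sum of copies of $k\Gamma_{j-1}$. This gives a unital embedding $\End_k(k\Gamma_{j-1})\subset\End_k(k\Gamma_j)$ which is compatible with the left regular representations. Define
\[
E_j=\End_k(k\Gamma_j)\otimes M_2(k)^{\otimes j}\otimes\End_k(kG)^{\otimes j},\qquad E=\bigcup_{j\geq1}E_j,
\]
where $E_j\subset E_{j+1}$ by this embedding and by tensoring with $1$ in the two new factors. Each $E_j$ is a full matrix algebra, so $E$ is simple. Let $G$ act on every factor $\End_k(kG)$ by conjugation with the left regular representation, and trivially on the other factors. We shall use three kinds of elements of $E$:
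\begin{enumerate}
\item[(a)] The elements of $\bigcup_j\Gamma_j$, in the first factor. They are invariant and linearly independent.
\item[(b)] The idempotents $\varepsilon_j=\mathrm{diag}(1,0)$, in the $j$-th factor $M_2(k)$. They are invariant, and their products $\varepsilon_I=\prod_{i\in I}\varepsilon_i$ over finite sets $I$ are linearly independent.
\item[(c)] The coordinate projections $p_g^{(j)}$, $g\in G$, in the $j$-th factor $\End_k(kG)$. They are orthogonal idempotents with sum $1$, and $h(p_g^{(j)})=p_{hg}^{(j)}$. We abbreviate $p_g^{(1)}$ to $p_g$.
\end{enumerate}
Elements of different kinds commute, and $\varepsilon_{j+1}$ and $p_g^{(j+1)}$ commute with $E_j$.

\begin{lemma}\label{simple}
The algebra $E^G$ is simple, and $E=\sum_gp_gE^G$.
\end{lemma}

\begin{proof}
Write $\tr(a)=\sum_gg(a)$. Let $0\neq z\in E^G$. Since $E$ is simple, $\sum_ia_izb_i=1$, with $z$, $a_i$ and $b_i$ in some $E_j$. For $p=p_1^{(j+1)}$ we obtain
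\[
\sum_i\tr(pa_i)\,z\,\tr(pb_i)=\sum_gg(p)\,g\Big(\sum_ia_izb_i\Big)=1 .
\]
So $E^G$ is simple. For $a\in E$ we have $p_ga=p_g\tr(p_ga)$, and summing over $g$ gives the second assertion.
\end{proof}

Let $B$ be the ring of matrices over $E$, indexed by $\N=\{0,1,2,\ldots\}$, with finitely many nonzero entries. Denote its matrix units by $u_{ij}$, and put
\[
S=k\oplus B .
\]
Then $S^G=k\oplus B^G$ is obtained in the same way from $E^G$. Both $S$ and $S^G$ are left primitive. Indeed, a simple left module $L$ over the simple algebra $E$ is faithful, so $L^{(\N)}$ is a faithful simple $S$-module. By Lemma \ref{simple}, the same argument applies to $S^G$.

\subsection{The rows}

For $0\leq\gamma\leq\infty$, define a strictly increasing sequence of positive integers $n_j(\gamma)$, $j\geq1$, by
\[
n_j(0)=2^{j^2},\qquad n_j(\gamma)=j+\lceil2^{j/\gamma}\rceil\quad(0<\gamma<\infty),\qquad n_j(\infty)=j .
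\]
Put $N_j(\gamma)=j(j+1)(n_j(\gamma)+1)$, and let $J_\gamma(n)$ be the number of $j$ with $n_j(\gamma)\leq n$. Directly from the definitions,
\begin{equation}\label{rates}
\lim_{j\to\infty}\frac{\log2^j}{\log N_j(\gamma)}=\gamma,\qquad\mbox{and}\qquad2^{J_\gamma(n)}\leq n^{\gamma+o(1)}\quad\mbox{if }\gamma<\infty .
\end{equation}

Fix $0\leq a\leq b\leq\infty$. We now define the functions $\Z\to S$ that we need. Each one vanishes wherever no value is specified.

The first is sparse. Choose a sequence $v_1,v_2,\ldots$ spanning $B^G$. After inserting zeros, we may assume that $v_i\in\sum_{0\leq l,l'\leq i}E_iu_{ll'}$. Choose integers $m_1<m_2<\cdots$ with $\log m_i\geq\dim E_i$, and put
\[
\psi(m_i)=v_i .
\]
The second will govern the growth of the fixed ring:
\[
\varphi(n_j(a))=\varepsilon_ju_{00}.
\]
The remaining ones will govern the growth of the whole algebra. Let $Y$ be the span of the differences $p_g-p_h$. It is a nonzero $G$-module, and $Y^G=0$ because $|G|\neq0$ in $k$. Put $z_j=\varepsilon_j$ if $b<\infty$, and $z_j=\sigma_j$ if $b=\infty$. For $y\in Y$, define
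\[
f_y(n_j(b))=(u_{j-1,j}+z_ju_{j0})\,y .
\]
Finally, let
\[
U_0=k\delta+k\psi+k\varphi,\qquad U_1=\{f_y:y\in Y\},\qquad U=U_0+U_1 .
\]

\begin{lemma}\label{hypotheses}
The spaces $U_0$ and $U_1$ satisfy the hypotheses of Proposition \ref{fixed}, and $S(U)=S$.
\end{lemma}

\begin{proof}
The functions in $U_0$ are invariant and the values of $\psi$ span $B^G$, which proves (i). The map $y\mapsto f_y$ is an isomorphism of $G$-modules from $Y$ to $U_1$, which proves (ii). The matrix $f_y(n_j(b))$ is supported in rows $j-1$ and $j$, so a given element of $B$ annihilates it from the left for all large $j$. This proves (iii).

The algebra $S(U)$ contains $S^G$, and it contains $u_{00}f_y(n_1(b))u_{10}=yu_{00}$ for each $y\in Y$. Since $p_g\in k+Y$, Lemma \ref{simple} gives $Eu_{00}\subseteq S(U)$. Multiplying by matrix units, we get $S(U)=S$.
\end{proof}

\begin{lemma}\label{growth}
We have
\[
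\limsup_{n\to\infty}\frac{\log\dim S_n(U_0)}{\log n}=a,\qquad\limsup_{n\to\infty}\frac{\log\dim S_n(U)}{\log n}=b .
\]
If $b=\infty$, then $\dim S_n(U)$ grows exponentially.
\end{lemma}

\begin{proof}
We begin with the upper bounds. Suppose that $b<\infty$, and let $n\geq m_1$. Let $d$ be the largest index with $m_d\leq n$, so that $d\leq\dim E_d\leq\log n$, and put $J=\max(J_a(n),J_b(n))$. Let $E'$ be the subalgebra generated by $E_d$ and $\varepsilon_1,\ldots,\varepsilon_J$. Each $\varepsilon_j$ either lies in $E_d$ or commutes with it, so $\dim E'\leq2^J\log n$. Note also that $Y\subset E_1\subseteq E'$. All values $f(i)$ with $f\in U$ and $|i|\leq n$ therefore belong to the subalgebra
\[
k+\sum_{0\leq l,l'\leq d+J}E'u_{ll'} .
\]
By (\ref{rates}), and since $a\leq b$, it follows that
\[
\dim S_n(U)\leq1+(d+J+1)^2\,2^J\log n\leq n^{b+o(1)} .
\]
If $a<\infty$, the same argument with $J=J_a(n)$ gives $\dim S_n(U_0)\leq n^{a+o(1)}$, whatever the value of $b$.

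We turn to the lower bounds. For $I\subseteq\{1,\ldots,j\}$, the product of the values $\varphi(n_i(a))$, $i\in I$, has weight at most $N_j(a)$. Left multiplication by $u_{00}$ takes it to $\varepsilon_Iu_{00}$. So these $2^j$ products are linearly independent, and (\ref{rates}) gives the lower bound for $U_0$.

For $U$, choose $g\neq1$ in $G$ and put $y=p_1-p_g$. This element is not nilpotent. Write $f=f_y$ and $n_j=n_j(b)$, and consider
\[
w_j=f(n_1)f(n_2)\cdots f(n_j)\cdot f(n_j),
\]
an expression of weight at most $(j+1)(n_j+1)$. We have $u_{0,i-1}f(n_i)=yu_{0i}$ and $u_{0j}f(n_j)=z_jyu_{00}$, so $u_{00}w_j=z_jy^{j+1}u_{00}$. Consequently,
\begin{equation}\label{loops}
u_{00}\,w_{i_1}\cdots w_{i_r}=z_{i_1}\cdots z_{i_r}\,y^{e}\,u_{00},\qquad e=\sum_l(i_l+1).
\end{equation}
The $z_i$ and $y$ lie in different tensor factors of $E$, and $y^e\neq0$. Thus a family of products $w_{i_1}\cdots w_{i_r}$ is linearly independent as soon as the corresponding products $z_{i_1}\cdots z_{i_r}$ are.

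If $b<\infty$, we apply this to the $2^j$ increasing sequences in $\{1,\ldots,j\}$. They give independent elements of weight at most $N_j(b)$, and (\ref{rates}) finishes the proof. If $b=\infty$, then $w_i$ has weight at most $(i+1)^2$ and $z_i=\sigma_i$. By Lemma \ref{cost} and (\ref{loops}),
\[
\dim S_{22\cdot2^j}(U)\geq|\Gamma_j|=2^{2^j-1}\qquad(j\geq1).
\]
Since $\dim S_n(U)$ is nondecreasing in $n$, it grows exponentially.
\end{proof}

\subsection{The possible dimensions}

We can now assemble the examples.

\begin{teo}\label{main}
Let $G\neq1$ be a finite group of order invertible in $k$, and let $2\leq\alpha\leq\beta\leq\infty$. There is a $k$-algebra $R$ with a faithful action of $G$ such that:
\begin{enumerate}
\item[(i)] $R$ and $R^G$ are affine and left primitive;
\item[(ii)] $\GK R^G=\alpha$ and $\GK R=\beta$;
\item[(iii)] if $\beta=\infty$, then $R$ has exponential growth.
\end{enumerate}
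\end{teo}

\begin{proof}
Take $a=\alpha-2$, $b=\beta-2$ and $R=A(U)$. By Lemma \ref{hypotheses} and Proposition \ref{fixed}, we have $R^G=A(U_0)$. The algebras $S(U)=S$ and $S(U_0)=S^G$ are left primitive, so (i) follows from Lemma \ref{structure}(ii). Assertions (ii) and (iii) follow from Lemmas \ref{structure}(iii) and \ref{growth}. The action is faithful because $R$ contains $Se_{00}$.
\end{proof}

The fixed ring is isomorphic to a corner of the skew group ring $R*G$, and $\GK R*G=\GK R$ because $R*G$ is a finite $R$-module. One might hope to recover (\ref{equality}) by requiring $R*G$ to be prime as well. The same examples exclude this.

\begin{prop}
For the algebras constructed in Theorem \ref{main}, the ring $R*G$ is prime.
\end{prop}

\begin{proof}
First, $E*G$ is simple. Indeed, a nonzero ideal contains an element $z=\sum_gc_gg$ with $c_1\neq0$ and all $c_g$ in some $E_j$. For $p=p_1^{(j+1)}$, the element $pzp=c_1p$ is nonzero and lies in the simple algebra $E$.

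Now consider the invariant idempotent $e=u_{00}e_{00}\in R$. We have $eRe\cong E$, and hence $e(R*G)e\cong E*G$. Let $I$ be a nonzero ideal of $R*G$, and choose $\sum_gr_gg\in I$ with $r_1\neq0$. Since $R$ is prime, $eRr_1Re\neq0$, so $eIe\neq0$. By the first paragraph, $e\in I$. Thus all nonzero ideals contain the idempotent $e$, and no product of two of them is zero.
\end{proof}

Below dimension two, known results force equality. So Theorem \ref{main} leads to a complete list.

\begin{teo}\label{pairs}
Let $G\neq1$ be a finite group of order invertible in $k$. As $R$ ranges over the prime affine $k$-algebras with a faithful $G$-action for which $R^G$ is affine, the values taken by $(\GK R^G,\GK R)$ are exactly
\[
(0,0),\qquad(1,1),\qquad\mbox{and}\qquad(\alpha,\beta)\quad\mbox{with }2\leq\alpha\leq\beta\leq\infty .
\]
\end{teo}

\begin{proof}
The first two pairs are given by $\End_k(kG)$ and $\End_k(kG)\otimes k[x]$, and the others by Theorem \ref{main}.

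Conversely, $\GK R^G\leq\GK R$ always holds. Suppose that $\GK R^G<2$. By Bergman's gap theorem \cite[Chapter 2]{KL}, this dimension is $0$ or $1$. An affine algebra of dimension at most one is PI, by a theorem of Small, Stafford and Warfield \cite{SSW}. So $R^G$ is PI, and $R$ is PI by Kharchenko's theorem (\cite{Kh}, see also \cite[Chapter 6]{M}). The dimension of a prime PI algebra equals the transcendence degree of its centre $Z$ over $k$ \cite[Chapter 10]{KL}. Since $Z$ is integral over $Z^G\subseteq R^G$, we conclude that $\GK R=\GK Z^G\leq\GK R^G$.
\end{proof}

\section{Fixed rings of dimension one}

The last proof used the finite generation of $R^G$. Without it, the conclusion fails as badly as possible. Our example is a quotient of a tensor algebra, defined by a set of words in two letters $x$ and $y$.

For $K\geq2$, let $P_K$ be the set of positive odd multiples of $5\cdot10^{K-1}$. For $i\geq1$, put
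\[
h(i)=\max\big(\{0\}\cup\{K-\mathrm{dist}(i,P_K):K\geq2\}\big).
\]
Call a sequence $(a_i)_{i\geq1}$ \emph{admissible} if $a_i=h(i)$ whenever $h(i)>0$, and $a_i\in\{0,1\}$ whenever $h(i)=0$. Let $\mathcal{W}$ be the set of all finite factors of the infinite words
\[
y\,x^{a_1}y\,x^{a_2}y\,x^{a_3}\cdots,\qquad(a_i)\mbox{ admissible}.
\]

\begin{lemma}\label{words}
The following statements hold.
\begin{enumerate}
\item[(i)] An admissible sequence satisfies $|a_{i+1}-a_i|\leq1$. For $K\geq2$, among any $10^K$ consecutive terms there is one which is at least $K$.
\item[(ii)] For $u,v\in\mathcal{W}$ there is a word $w$ with $uwv\in\mathcal{W}$.
\item[(iii)] $\mathcal{W}$ contains at least $2^{n/2}$ words of length at most $4n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $|h(i+1)-h(i)|\leq1$, and this inequality persists when some zeros are replaced by ones. Any $10^K$ consecutive positive integers meet $P_K$, where $h\geq K$.

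(ii) If $1\leq i\leq10^L$, then $h(10^L+i)=h(i)$. Indeed, for $K\leq L$ the function $\mathrm{dist}(\cdot,P_K)$ has period $10^K$ on the positive integers, while for $K>L$ both points are at distance greater than $K$ from $P_K$. Now choose admissible sequences whose infinite words contain $u$ and $v$, respectively, and take $L$ so large that both occurrences come before the $10^L$-th letter $y$. In the first sequence, replace the terms with indices $10^L+1,\ldots,2\cdot10^L$ by the first $10^L$ terms of the second. The result is admissible, and its infinite word contains $u$ and later $v$.

(iii) A point $q\in P_K$ contributes at most $K^2$ to $\sum_{i\leq n}h(i)$. It contributes only if $q<n+K$, which implies $q\leq2n$, and there are at most $4n/10^K$ such points. Hence
\[
\sum_{i\leq n}h(i)\leq4n\sum_{K\geq2}K^210^{-K}<\frac n2 .
\]
So at least $n/2$ of the terms $a_1,\ldots,a_n$ can be chosen freely in $\{0,1\}$. The resulting words $yx^{a_1}\cdots yx^{a_n}y$ are distinct and have length at most $4n$.
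\end{proof}

\begin{teo}\label{one}
Let $G\neq1$ be a finite group of order invertible in $k$. There is a prime affine $k$-algebra $R$ of exponential growth, with a faithful action of $G$, such that $\GK R^G=1$.
\end{teo}

\begin{proof}
Let $Y$ be the augmentation ideal of $kG$, a faithful $G$-module with $Y^G=0$, and let $kx$ be the trivial module. The tensor algebra of $kx\oplus Y$ is a direct sum of $G$-submodules $R_w$, indexed by the words $w$ in $x$ and $y$. Here $R_w$ is the tensor product obtained from $w$ by replacing $x$ with $kx$ and $y$ with $Y$. Since $\mathcal{W}$ is closed under taking factors, the $R_w$ with $w\notin\mathcal{W}$ span a $G$-stable ideal. Let
\[
R=\bigoplus_{w\in\mathcal{W}}R_w
\]
be the quotient. It is affine, $G$ acts faithfully on it, and it has exponential growth by Lemma \ref{words}(iii).

To see that $R$ is prime, order the words by length and then lexicographically. Let $r,r'\in R$ be nonzero, with highest components $r_u\in R_u$ and $r'_v\in R_v$. Choose $w$ with $uwv\in\mathcal{W}$, and take $0\neq c\in R_w$. The component of $rcr'$ in $R_{uwv}$ is $r_u\otimes c\otimes r'_v\neq0$.

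If $w$ contains exactly one letter $y$, then $R_w\cong Y$, so $R_w^G=0$. Therefore every finite subset of $R^G$ lies, for some $e\geq1$, in the subalgebra $T_e$ generated by $x$ and by those $R_w$ for which $w$ has length at most $e$ and contains at least two letters $y$.

The algebra $T_e$ is the sum of the $R_v$, where $v\in\mathcal{W}$ is a concatenation of letters $x$ and such words $w$. Suppose that $v$ involves $y$. Each $y$ in $v$ is separated from a neighbouring $y$ in $v$ by fewer than $e$ letters $x$. By the first part of Lemma \ref{words}(i), every run of letters $x$ in $v$, including the runs at its two ends, has length at most $e$. By the second part, with $K=e+1$, the word $v$ contains at most $10^{e+1}$ letters $y$. So there are only finitely many such words $v$, and $T_e$ is the sum of $k[x]$ and a finite dimensional ideal. Thus $\GK T_e=1$ for all $e$. Since $k[x]\subseteq R^G$, we conclude that $\GK R^G=1$.
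\end{proof}

The algebras of Theorems \ref{main} and \ref{one} have zero divisors, and the fixed rings of Theorem \ref{domain} are not affine. We do not know whether (\ref{equality}) can fail for an affine domain whose fixed ring is affine, nor whether a domain of infinite Gelfand--Kirillov dimension can have a fixed ring of finite dimension.

\end{document}
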